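\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsthm,amsmath,amsfonts,amssymb,dsfont}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Zz}{\mathbb{Z}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\1}{\mathds{1}}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\step}[2]{\par\medskip\noindent{\bf Step #1.} (#2)\ }
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\title[Nonexistence of heavy nuclei]{Nonexistence of heavy nuclei in many-body Schr\"odinger theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the many-body Schr\"odinger Hamiltonian of $Z$ protons and $N$ neutrons with a hard core, short-range forces depending on spin and isospin, and the Coulomb repulsion. Assuming that neutrons alone do not bind, even for a slightly stronger force, we prove that no bound nucleus exists when $Z$ is large, whatever the value of $N$. Moreover, only finitely many nuclei are stable against both break-up and beta decay. With no assumption on the neutrons, every bound nucleus obeys the Bohr--Wheeler bound $Z^2\le C(Z+N)$.
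\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The periodic table appears to come to an end: nuclei with many more than a hundred protons fall apart. The usual explanation \cite{Gamow,BohWhe} is that a nucleon attracts only its neighbours, whereas a proton repels all other protons, so that a nucleus of large charge gains energy by splitting. This has been made rigorous in Gamow's liquid drop model, where the nucleus is a subset of $\R^3$. In that model the nonexistence of large nuclei is due to Kn\"upfer and Muratov \cite{KnuMur} and to Lu and Otto \cite{LuOtto}. Explicit bounds were given in \cite{FraKilNam,Schulz}, and the sharp threshold was found recently by Chodosh and Gianocca \cite{ChoGia}.

Whether the same conclusion follows from the many-body Schr\"odinger equation has, as far as we know, remained open. We are not aware of any upper bound on the charge of a bound system of quantum protons and neutrons. For the electrons of an atom the situation is very different. Their number has been known to be bounded since \cite{Ruskai,Sigal,Lieb}, and a uniform bound on the excess charge was obtained in \cite{OpenAI}. Those results concern mutually repelling particles in the field of attracting centres, and they do not apply to a self-bound system.

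The purpose of this paper is to prove that the periodic table ends in many-body theory. Consider $A=Z+N$ nucleons. The $j$-th one has a position $x_j\in\R^3$, a spin $1/2$, and an isospin variable $\tau_j$, equal to $1$ for a proton and to $0$ for a neutron. Nucleons have a hard core, whose diameter is our unit of length, so $x=(x_1,\dots,x_A)$ belongs to
\[
\Omega_A=\{x\in\R^{3A}:\ |x_i-x_j|>1 \text{ for all } i\ne j\}.
\]
Let $\cH_{Z,N}$ be the space of antisymmetric functions in $H^1_0(\Omega_A;(\C^2\otimes\C^2)^{\otimes A})$ which vanish unless $\sum_j\tau_j=Z$. We study
\begin{equation}\label{eq:E}
E(Z,N)=\inf\big\{\langle\Psi,H\Psi\rangle:\ \Psi\in\cH_{Z,N},\ \|\Psi\|=1\big\},
\end{equation}
with $E(0,0)=0$, where
\begin{equation}\label{eq:H}
H=\sum_{j=1}^A(-\Delta_j)+\sum_{X}V_X+\alpha\sum_{i<j}\frac{\tau_i\tau_j}{|x_i-x_j|}.
\end{equation}
The constant $\alpha>0$ is the square of the proton charge in these units.

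The middle term in \eqref{eq:H} is the nuclear force. The sum runs over the sets $X\subset\{1,\dots,A\}$ with $2\le|X|\le m$, for a fixed integer $m$. For $2\le k\le m$ we are given a measurable, translation-invariant function $V^{(k)}$ of $k$ points, with values in the Hermitian matrices on $(\C^2\otimes\C^2)^{\otimes k}$. It is symmetric under the exchange of nucleons and commutes with $\tau_1+\dots+\tau_k$. The operator $V_X$ is $V^{(|X|)}$ acting on the nucleons in $X$. We assume that the force has short range: for every $q\ge0$ there is $v_q<\infty$ such that
\begin{equation}\label{eq:short}
\|V_X\|\le v_q\,D_X^{-q}\quad\text{on }\Omega_A,\qquad D_X:=\max_{i,j\in X}|x_i-x_j|,
\end{equation}
where $\|V_X\|$ is the matrix norm. This allows for central, spin--spin, tensor and charge-exchange forces with Yukawa tails, and for three-body forces. The hard core goes back to Jastrow \cite{Jastrow}. Velocity-dependent terms, such as the spin--orbit force, are not included.

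Our only further assumption is that neutrons alone do not bind, and that this remains true if the force is made slightly stronger: there is $\kappa\in(0,1]$ such that
\begin{equation}\label{eq:neutron}
\langle\Psi,H\Psi\rangle\ge\kappa\sum_{j=1}^N\|\nabla_j\Psi\|^2\qquad\text{for all } N\ge 1\text{ and }\Psi\in\cH_{0,N}.
\end{equation}
Neutron matter is indeed believed to be unbound, see e.g.\ \cite{Stroberg}. By Lemma~\ref{lem:basic} below, \eqref{eq:neutron} holds for instance if the attraction among neutrons is weak enough, however strong the forces involving protons may be. One expects some condition of this kind to be necessary, since a large self-bound drop of neutrons could dilute any given number of protons.

We call the nucleus $(Z,N)$ \emph{bound} if \eqref{eq:E} has a minimizing sequence $(\Psi_n)$ which does not break apart, that is,
\begin{equation}\label{eq:tight}
\lim_{R\to\infty}\limsup_{n\to\infty}\int_{\{\diam x>R\}}|\Psi_n|^2=0,\qquad \diam x:=\max_{i,j}|x_i-x_j|.
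\end{equation}
This covers the two usual notions of binding (Lemma~\ref{lem:bound}). The first is the existence of a ground state after removal of the centre of mass, possibly at the threshold of the continuum. The second is that $E(Z,N)$ lies strictly below the break-up energy
\[
\widetilde E(Z,N)=\min_{\substack{0\le Z'\le Z,\ 0\le N'\le N\\ 0<Z'+N'<A}}\Big(E(Z',N')+E(Z-Z',N-N')\Big).
\]

\begin{theorem}[Nonexistence of heavy nuclei]\label{thm:main}
Assume \eqref{eq:short} and \eqref{eq:neutron}. There is a constant $C$, depending only on the nuclear force, such that every bound nucleus satisfies
\[
Z\le Z_{\rm c}:=1+C/\alpha .
\]
In particular, if $Z>Z_{\rm c}$, then for every $N\ge0$ there is no ground state, and $E(Z,N)=\widetilde E(Z,N)$.
\end{theorem}

The proof starts from an idea of Nam and Van Den Bosch \cite{NamBos} in Thomas--Fermi--Dirac--von Weizs\"acker theory. Cutting a minimizer in two cannot lower its energy, so the repulsion across a cut is at most a cost located near the cut. After summing over parallel planes or concentric spheres, this cost is controlled by the mass alone. Frank, Killip and Nam \cite{FraKilNam} observed that a further average over the direction of the planes cancels the Coulomb denominator.

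In the many-body problem, planar cuts give a gain of order $\alpha Z^2$ at a cost of order $Z+N$. This is not enough, because a nucleus might carry an arbitrarily large halo of weakly bound neutrons. We therefore let the width of the cut grow with the distance to the protons. Using a second family of cuts, which surround the protons, together with the Pauli principle, we show that the halo has $O(Z)$ neutrons per dyadic shell and that these rarely meet. The cost then drops to $O(Z)$.

The two halves of this argument have consequences of their own. The first does not need \eqref{eq:neutron}.

\begin{theorem}[Fissility bound]\label{thm:fissility}
Assume \eqref{eq:short}. There is a constant $C$, depending only on the nuclear force, such that every bound nucleus satisfies
\[
\alpha Z(Z-1)\le CA .
\]
\end{theorem}

The second concerns the number of neutrons.

\begin{theorem}[Excess neutrons and stable nuclei]\label{thm:neutrons}
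Assume \eqref{eq:short} and \eqref{eq:neutron}.

\noindent{\rm(i)} There is a constant $C$, depending only on the nuclear force, such that for all $Z\ge1$ and $N'\ge N\ge0$ we have $E(Z,N)\ge-CZ$ and
\[
0\le E(Z,N)-E(Z,N')\le CZe^{-N/(CZ)} .
\]

\noindent{\rm(ii)} Let $Q>0$. Only finitely many bound nuclei satisfy $N=0$ or
\begin{equation}\label{eq:beta}
E(Z,N)+Q\le E(Z+1,N-1).
\end{equation}

\noindent{\rm(iii)} The binding energy per nucleon $-E(Z,N)/(Z+N)$ attains its maximum.
\end{theorem}

Theorem~\ref{thm:fissility} bounds the fissility parameter $Z^2/A$ of Bohr and Wheeler \cite{BohWhe}. If $Q$ is the energy released in the decay of a free neutron, then \eqref{eq:beta} says that $\beta^-$ decay is energetically forbidden. Thus Theorem~\ref{thm:neutrons}~(ii) states that there are finitely many stable nuclides. Part (iii) is a many-body counterpart of a result of Frank and Lieb \cite{FraLie} for the liquid drop model.

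We do not know whether a fixed element can have infinitely many bound isotopes when beta decay is ignored; part (i) only shows that their neutron separation energies would be exponentially small. The order $1/\alpha$ of $Z_{\rm c}$ agrees with the liquid drop model, but we prove no matching lower bound, and our constants are far from the physical values.

\subsection*{Outline of the paper}
Section~\ref{sec:general} collects elementary bounds and the localization estimate on which everything rests. Planar cuts are studied in Section~\ref{sec:slab}, and they yield Theorem~\ref{thm:fissility} in Section~\ref{sec:fissility}. Section~\ref{sec:halo} is devoted to the neutron halo. Theorems~\ref{thm:main} and~\ref{thm:neutrons} are deduced in Sections~\ref{sec:main} and~\ref{sec:neutrons}. The appendix verifies the properties of an auxiliary distance function.

\section{General estimates}\label{sec:general}

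Until the end of Section~\ref{sec:fissility} we use \eqref{eq:short} but not \eqref{eq:neutron}.

\subsection*{Notations}
The letter $C$ stands for constants which may depend on $m$, on the $v_q$ and, from Section~\ref{sec:halo} on, on $\kappa$. They never depend on $Z$, $N$ or $\alpha$. We regard $\Psi\in\cH_{Z,N}$ as a spinor-valued function of $x$ and $\tau=(\tau_1,\dots,\tau_A)$. If $\Psi$ is normalized, then $\bP$ and $\langle\,\cdot\,\rangle$ denote probability and expectation with respect to $|\Psi(x,\tau)|^2$, and
\[
\eps=\langle\Psi,H\Psi\rangle-E(Z,N)\ge0 .
\]
We write $\delta_j=\min_{i\ne j}|x_i-x_j|$, with $\delta_1=\infty$ if $A=1$. Pointwise estimates are stated for $x\in\Omega_A$. In that case $\delta_j>1$, $D_X>1$, and a ball of radius $r\ge1$ contains at most $Cr^3$ nucleons.

Part (ii) of the first lemma is a case of Dyson's inequality \cite{Dyson}.

\begin{lemma}[Basic energy estimates]\label{lem:basic}
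{\rm(i)} For every $q\ge0$ and every $j$,
\begin{equation}\label{eq:sumV}
\sum_{X\ni j}D_X^q\|V_X\|\le C_q\,\delta_j^{-4}\le C_q .
\end{equation}
In particular $E(Z,N)\ge-CA$.

\noindent{\rm(ii)} For every $\Phi\in H^1_0(\Omega_A)$ and every $j$ we have $\|\nabla_j\Phi\|^2\ge\langle\Phi,\delta_j^{-4}\Phi\rangle$.
\end{lemma}

\begin{proof}
(i) At most $CD^{3(m-1)}$ sets $X\ni j$ have $D_X\le D$. Hence \eqref{eq:short} gives $\sum_{X\ni j}D_X^{q+4}\|V_X\|\le C_q$. It remains to note that $D_X\ge\delta_j$.

(ii) Fix the positions $x_i$, $i\ne j$, and divide $\R^3$ into their Voronoi cells, which are convex. In the cell of $x_i$ write $x_j=x_i+r\omega$ with $|\omega|=1$ and $0<r<R(\omega)$. Then $\delta_j=r$, and $\Phi=0$ for $r\le1$. Since $\int_1^\infty s^{-2}\dd s=1$, the Cauchy--Schwarz inequality gives
\[
|\Phi(r)|^2\le\int_1^{R(\omega)}|\partial_s\Phi|^2s^2\dd s\qquad\text{for }1<r<R(\omega).
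\]
Multiply by $r^{-4}\cdot r^2$, integrate over $r$ and $\omega$, and sum over the cells.
\end{proof}

\begin{lemma}[Binding inequality]\label{lem:binding}
We have
\[
E(Z+Z',N+N')\le E(Z,N)+E(Z',N').
\]
Consequently $E(Z,N)\le0$, and $E(Z,N)$ is nonincreasing in $Z$ and in $N$.
\end{lemma}

\begin{proof}
Take compactly supported trial states for $(Z,N)$ and $(Z',N')$, translate the second by $y\in\R^3$, and antisymmetrize their product. For large $|y|$ the different assignments of the nucleons to the two groups have disjoint supports, and the hard core condition holds. The interaction between the groups tends to $0$ as $|y|\to\infty$. This proves the inequality. The rest follows from $E(1,0)=E(0,1)=0$.
\end{proof}

We will use localization lengths which depend on the distance to the charged particles, as is common in the study of Coulomb systems \cite{IvrSig}. Here that distance depends on $\tau$, which the nuclear force does not conserve. We therefore need a version of it which reacts only weakly when a single proton is displaced.

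\begin{definition}[Distance to the protons]
Let $Z\ge1$. For $y\in\R^3$ we put
\[
d(y)=\Big(\sum_{p=1}^A\frac{\tau_p}{(1+|y-x_p|)^{4}}\Big)^{-1/4},\qquad d_j=d(x_j).
\]
We write $\tau'\sim_X\tau$ if $\tau'$ and $\tau$ agree outside $X$ and have the same number of protons in $X$. There are at most $2^m$ such $\tau'$, including $\tau$ itself. A prime indicates that $\tau$ is replaced by $\tau'$, with $x$ unchanged.
\end{definition}

The next lemma is proved in the appendix. The symbol $\nabla$ without an index is the gradient in $\R^{3A}$.

\begin{lemma}[Properties of the distance]\label{lem:d}
{\rm(i)} We have $1/C\le d(y)\le1+|y-x_p|$ for every proton $p$. The function $d$ is $1$-Lipschitz in $y$, and $|\nabla d_j|\le\sqrt2$.

\noindent{\rm(ii)} We have $\sum_jd_j^{-4}\le CZ$, and $|\{y:d(y)\le r\}|\le CZr^3$ for all $r>0$.

\noindent{\rm(iii)} If $\tau'\sim_X\tau$, then $|d'-d|\le D_X$ and $(2D_X)^{-1}\le d'/d\le 2D_X$. Moreover, for every $q\ge0$ and $y\in\R^3$,
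\begin{equation}\label{eq:hop}
\sum_X\sum_{\tau'\sim_X\tau}D_X^q\,\|V_X\|\,|d'(y)-d(y)|^2\le C_q .
\end{equation}
\end{lemma}

We cut many-body states by means of a product partition of unity, a standard device of geometric localization (see e.g.\ \cite{Lewin}). Let $\Theta:\R^3\times(0,\infty)\to[0,\pi/2]$ be Lipschitz on $\R^3\times[c,\infty)$ for each $c>0$. Put $\theta_j=\Theta(x_j,d_j)$; if $\Theta$ does not depend on its second argument, then $Z=0$ is allowed. For $S\subset\{1,\dots,A\}$ define
\[
J_S=\prod_{j\in S}\sin\theta_j\prod_{j\notin S}\cos\theta_j,\qquad \Psi_S=J_S\Psi,
\]
so that $\sum_SJ_S^2=1$. Let $H_S$ be the sum of those terms of \eqref{eq:H} which involve only nucleons in $S$. The sets $S$ which contain exactly one of $i$ and $j$ have total weight
\[
q_{ij}:=\sum_{|S\cap\{i,j\}|=1}J_S^2=\sin^2\theta_i\cos^2\theta_j+\cos^2\theta_i\sin^2\theta_j .
\]
Finally, for $\tau'\sim_X\tau$, set $\beta_X=0$ if the angles $\theta_i,\theta_i'$ with $i\in X$ are all equal to $0$ or all equal to $\pi/2$. Set $\beta_X=1$ otherwise.

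\begin{lemma}[Basic localization estimate]\label{lem:loc}
For every normalized $\Psi\in\cH_{Z,N}$,
\begin{equation}\label{eq:loc}
\sum_S\big\langle\Psi_S,\big(H_S+H_{S^c}-E(Z,N)\big)\Psi_S\big\rangle+\alpha\Big\langle\sum_{i<j}\frac{\tau_i\tau_j\,q_{ij}}{|x_i-x_j|}\Big\rangle\le\eps+\langle\cR\rangle,
\end{equation}
where
\begin{equation}\label{eq:R}
\cR=\sum_j|\nabla\theta_j|^2+\sum_X\sum_{\tau'\sim_X\tau}\|V_X\|\Big(\beta_X+\sum_j|\theta_j-\theta_j'|^2\Big).
\end{equation}
Each term of the first sum in \eqref{eq:loc} is nonnegative. If $S$ and $S^c$ are nonempty, it is at least $(\widetilde E(Z,N)-E(Z,N))\|\Psi_S\|^2$.
\end{lemma}

\begin{proof}
By density we may assume that $\Psi$ is smooth with compact support in $\Omega_A$. Viewing $J_S$ as a function of the angles, we have $\sum_S(\partial_{\theta_i}J_S)(\partial_{\theta_j}J_S)=\1(i=j)$. The IMS formula therefore gives
\[
\sum_S\|\nabla\Psi_S\|^2=\|\nabla\Psi\|^2+\Big\langle\sum_j|\nabla\theta_j|^2\Big\rangle .
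\]
The Coulomb term of the pair $i,j$ is present in $H_S+H_{S^c}$ unless $S$ separates $i$ from $j$. This accounts for the term with $q_{ij}$.

The operator $V_X$ is present in $H_S+H_{S^c}$ when $X\subset S$ or $X\subset S^c$. It connects $\tau$ only to configurations $\tau'\sim_X\tau$, and after summation over $S$ the corresponding block of $V_X$ is multiplied by
\[
K=\Big(\prod_{i\in X}\sin\theta_i\sin\theta_i'+\prod_{i\in X}\cos\theta_i\cos\theta_i'\Big)\prod_{j\notin X}\cos(\theta_j-\theta_j').
\]
All factors lie in $[0,1]$, and the first equals $1$ if $\beta_X=0$. Hence
\[
0\le1-K\le\beta_X+\sum_j|\theta_j-\theta_j'|^2 .
\]
The change in the expectation of $V_X$ is at most
\[
\int\sum_\tau\sum_{\tau'\sim_X\tau}\|V_X\|\,(1-K)\,|\Psi(x,\tau)|\,|\Psi(x,\tau')|\dd x .
\]
Since $K$ is symmetric in $\tau$ and $\tau'$, the product of the last two factors can be bounded by $|\Psi(x,\tau)|^2$ under the sum. This proves \eqref{eq:loc}.

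The function $J_S$ is invariant under the permutations of nucleons which preserve $S$. Thus $\Psi_S$ is antisymmetric within $S$ and within $S^c$, and it satisfies the hard core condition. The operator $H_S+H_{S^c}$ conserves the number $Z'$ of protons in $S$. For given $Z'$ and $N'=|S|-Z'$, it is bounded below on such functions by $E(Z',N')+E(Z-Z',N-N')$. The last two assertions now follow from Lemma~\ref{lem:binding} and the definition of $\widetilde E$.
\end{proof}

\section{Slab estimate}\label{sec:slab}

This section contains the many-body version of the planar cuts of \cite{NamBos,FraKilNam}. To be able to work with approximate minimizers, we cut along a periodic family of planes and average over its position, in the spirit of \cite{ConLieYau}. Let $P_L$ be the number of pairs of protons at distance at most $L$.

\begin{lemma}[Slab estimate]\label{lem:slab}
Let $\Psi\in\cH_{Z,N}$ be normalized, with $A\ge2$, and let $L\ge2$. Take either $w_j=1$ for all $j$ or, if $Z\ge1$, $w_j=d_j$ for all $j$. Then
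\begin{equation}\label{eq:slab}
\frac\alpha4\langle P_L\rangle\le L\eps+C\Big\langle\sum_j\Big(\frac1{w_j}+\frac{1+\min\{w_j,L\}}{\delta_j^{4}}\Big)\Big\rangle .
\end{equation}
Moreover,
\begin{equation}\label{eq:gap}
\big(\widetilde E(Z,N)-E(Z,N)\big)\,\frac L8\,\bP(\diam x>L)\le L\eps+CA .
\end{equation}
\end{lemma}

\begin{proof}
\step{1}{The cuts}
Let $\sigma$ be the $2L$-periodic function which equals $1$ on $[0,L)$ and $0$ on $[L,2L)$, and let
\[
f(s,w)=\frac1{2w}\int_{s-w}^{s+w}\sigma(u)\dd u .
\]
Then $|\partial_sf|\le 1/w$ and $|\partial_wf|\le1/w$. Also, $f(s,w)=\sigma(s)$ if $\dist(s,L\Zz)>w$. For $\omega\in\mathbb S^2$ and $t\in[0,2L)$ we apply Lemma~\ref{lem:loc} with
\[
\theta_j=\frac\pi2f(s_j,w_j),\qquad s_j=\omega\cdot x_j-t .
\]
We integrate \eqref{eq:loc} against $\dd\mu=\frac12\dd t\dd\omega$, where $\dd\omega$ is the uniform probability measure on $\mathbb S^2$. The total mass of $\mu$ is $L$, and for every $w>0$,
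\begin{equation}\label{eq:near}
\mu\big(\dist(s_j,L\Zz)\le w\big)\le\min\{2w,L\}.
\end{equation}

\step{2}{The gain}
Assume that $w_i,w_j\le1$. By Lemma~\ref{lem:d}~(i), this is always true when $i$ and $j$ are protons. Since $w_i\le L/2$, we have $\sin^2\theta_i\ge1/2$ if $\sigma(s_i)=1$, and $\sin^2\theta_i\le1/2$ if $\sigma(s_i)=0$. The same holds for $j$. Consequently
\[
q_{ij}=\tfrac12-2\big(\sin^2\theta_i-\tfrac12\big)\big(\sin^2\theta_j-\tfrac12\big)\ge\tfrac12\,\1\big(\sigma(s_i)\ne\sigma(s_j)\big).
\]
Put $z=x_i-x_j$. For fixed $\omega$, the set of $t$ with $\sigma(s_i)\ne\sigma(s_j)$ has measure $2\dist(\omega\cdot z,2L\Zz)$. As $|\omega\cdot z|$ is uniformly distributed on $[0,|z|]$, we get
\begin{equation}\label{eq:gain}
\int q_{ij}\dd\mu\ge\frac1{2|z|}\int_0^{|z|}\dist(u,2L\Zz)\dd u\ge
\begin{cases}|z|/4&\text{if }|z|\le L,\\ L/8&\text{if }|z|>L.\end{cases}
\end{equation}
The integral of the Coulomb term in \eqref{eq:loc} is therefore at least $\alpha\langle P_L\rangle/4$.

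\step{3}{The cost}
We estimate the three terms in \eqref{eq:R}. By Lemma~\ref{lem:d}~(i),
\[
|\nabla\theta_j|\le Cw_j^{-1}\1\big(\dist(s_j,L\Zz)\le w_j\big).
\]
Thus \eqref{eq:near} gives $\int|\nabla\theta_j|^2\dd\mu\le C/w_j$.

Next, let $\tau'\sim_X\tau$ and fix $j\in X$. For $i\in X$ we have $|s_i-s_j|\le D_X$ and, by Lemma~\ref{lem:d}, $w_i,w_i'\le w_j+2D_X$. Hence, if $\dist(s_j,L\Zz)>w_j+3D_X$, all the angles $\theta_i,\theta_i'$ with $i\in X$ equal $\frac\pi2\sigma(s_j)$, and $\beta_X=0$. By \eqref{eq:near},
\begin{equation}\label{eq:betaslab}
\int\beta_X\dd\mu\le2\min\{w_j,L\}+6D_X .
\end{equation}
Together with \eqref{eq:sumV}, this shows that the terms with $\beta_X$ contribute at most $C\sum_j(1+\min\{w_j,L\})\delta_j^{-4}$.

The last term in \eqref{eq:R} vanishes if $w_j=1$. If $w_j=d_j$, then
\[
|\theta_j-\theta_j'|\le\frac\pi2\,\frac{|d_j-d_j'|}{\min\{d_j,d_j'\}}\,\1\big(\dist(s_j,L\Zz)\le\max\{d_j,d_j'\}\big).
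\]
Using \eqref{eq:near} and Lemma~\ref{lem:d}~(iii), we obtain
\[
\int|\theta_j-\theta_j'|^2\dd\mu\le\frac{CD_X^3\,|d_j-d_j'|^2}{d_j}.
\]
By \eqref{eq:hop}, these terms contribute at most $C\sum_j1/d_j$.

\step{4}{Conclusion}
Steps 2 and 3 give \eqref{eq:slab}. For \eqref{eq:gap} we take $w_j=1$, so that $\int\cR\dd\mu\le CA$. The sum of $J_S^2$ over the sets $S$ with $S,S^c\ne\emptyset$ is at least $q_{ij}$, for any pair $i,j$. If $\diam x>L$, then by \eqref{eq:gain} the $\mu$-integral of this sum is at least $L/8$. Now use the last assertion of Lemma~\ref{lem:loc}.
\end{proof}

\section{Fissility bound: Proof of Theorem \ref{thm:fissility}}\label{sec:fissility}

We first check that our notion of a bound nucleus includes the usual ones.

\begin{lemma}[Criteria for binding]\label{lem:bound}
Let $A\ge2$. The nucleus $(Z,N)$ is bound if $E(Z,N)<\widetilde E(Z,N)$. It is also bound if $E(Z,N)$ is an eigenvalue of $H$ after removal of the centre of mass.
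\end{lemma}

\begin{proof}
In the first case, \eqref{eq:gap} shows that every minimizing sequence satisfies \eqref{eq:tight}. In the second case, multiply the eigenfunction by normalized functions of the centre of mass whose kinetic energy tends to zero. This gives a minimizing sequence along which the distribution of $\diam x$ does not change.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fissility}]
We may assume that $Z\ge2$. Let $(\Psi_n)$ be a minimizing sequence satisfying \eqref{eq:tight}. We add an index $n$ to the quantities computed with $\Psi_n$. If $\diam x\le L$, then $P_L=Z(Z-1)/2$. Hence \eqref{eq:slab} with $w_j=1$ gives
\[
\frac\alpha8Z(Z-1)\,\bP_n(\diam x\le L)\le L\eps_n+CA .
\]
Let $n\to\infty$ and then $L\to\infty$.
\end{proof}

\begin{remark}
In this proof the hard core serves only to bound $\langle\sum_X(1+D_X)\|V_X\|\rangle$ by $CA$ after \eqref{eq:betaslab}. Theorem~\ref{thm:fissility} thus also holds without a hard core, for bounded short-range forces which saturate in the sense that $H\ge c\sum_X(1+D_X)\|V_X\|-CA$ for some $c>0$.
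\end{remark}

\section{Halo estimates}\label{sec:halo}

From now on we assume \eqref{eq:neutron}. In this section $Z\ge1$, and $\Psi\in\cH_{Z,N}$ is normalized. For $r\ge1$ we put
\[
\chi_j=\1(r<d_j\le8r),\qquad a(r)=\Big\langle\sum_j\chi_j\Big\rangle,\qquad b(r)=\Big\langle\sum_j\chi_j\delta_j^{-4}\Big\rangle .
\]
So $a(r)$ counts the neutrons in a shell around the protons, and $b(r)$ measures how often they are close to other nucleons. Given a parameter $M\ge1$, we set
\[
F(r)=M^2a(r)+r^2b(r).
\]

As in the annulus estimate of \cite{NamBos}, we average over many concentric cuts. Let $r\ge M$ and $h=r/M$. For $R\in[2r,3r]$ define
\begin{equation}\label{eq:radial}
\Theta_R(w)=\frac\pi2\min\Big\{1,\frac{(w-R)_+}{h}\Big\},\qquad\theta_j=\Theta_R(d_j),
\end{equation}
and denote by a bar the average $r^{-1}\int_{2r}^{3r}\dd R$. Wherever $J_S\ne0$, we have
\begin{equation}\label{eq:support}
\{j:d_j\ge4r\}\subset S\subset\{j:d_j>2r\}.
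\end{equation}
Since protons have $d_j\le1$, all nucleons in $S$ are neutrons on the support of $\Psi_S$. Below, sums over $S$ are restricted to $|S|\le N$. Define
\[
G=\sum_S\big(E(Z,N-|S|)-E(Z,N)\big)\|\Psi_S\|^2,\qquad T=\sum_S\sum_{j\in S}\|\nabla_j\Psi_S\|^2 .
\]
Both depend on $R$, and $G\ge0$ by Lemma~\ref{lem:binding}.

\begin{lemma}[Annulus estimate]\label{lem:annulus}
For $r\ge M\ge1$, with $C$ independent of $r$ and $M$,
\begin{equation}\label{eq:annulus}
\overline G+\kappa\overline T\le\eps+\frac C{r^2}\Big(\frac{F(r)}M+MZ\Big).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:neutron} we have $\langle\Psi_S,H_S\Psi_S\rangle\ge\kappa\sum_{j\in S}\|\nabla_j\Psi_S\|^2$. Moreover $\langle\Psi_S,H_{S^c}\Psi_S\rangle\ge E(Z,N-|S|)\|\Psi_S\|^2$. Thus \eqref{eq:loc} gives $G+\kappa T\le\eps+\langle\cR\rangle$, and we have to bound $\overline{\cR}$.

We begin with an observation which takes care of the tails of the force. For $D\ge1$, let $I_j(D)=1$ if the interval $[d_j-2D,d_j+2D]$ meets $[2r,4r]$, and $I_j(D)=0$ otherwise. Suppose that $I_j(D)=1$. If $d_j\le r$, then $r\le2D$. If $d_j>8r$, then $d_j\le4D$. In both cases $\max\{r,d_j\}\le4D$, and therefore
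\begin{equation}\label{eq:tail}
I_j(D)\le\chi_j+(4D)^6r^{-2}d_j^{-4}.
\end{equation}

For almost every $R$, we have $|\partial_w\Theta_R(w)|=\frac{\pi}{2h}\1(R<w<R+h)$. Hence
\begin{equation}\label{eq:avgder}
\overline{|\partial_w\Theta_R(w)|^2}\le\frac{CM}{r^2}\,\1(2r\le w\le4r).
\end{equation}
By Lemma~\ref{lem:d}~(i), this gives $\overline{|\nabla\theta_j|^2}\le CMr^{-2}\chi_j$.

Let $\tau'\sim_X\tau$. We write $\theta_j-\theta_j'$ as the integral of $\partial_w\Theta_R$ between $d_j'$ and $d_j$. The Cauchy--Schwarz inequality, \eqref{eq:avgder} and $|d_j-d_j'|\le D_X$ give
\[
\overline{|\theta_j-\theta_j'|^2}\le\frac{CM}{r^2}\,|d_j-d_j'|^2\,I_j(D_X).
\]
By \eqref{eq:tail} and \eqref{eq:hop}, these terms contribute at most $CMr^{-2}\sum_j(\chi_j+d_j^{-4})$ to $\overline\cR$.

Finally, fix $j\in X$. All the numbers $d_i,d_i'$ with $i\in X$ lie in $[d_j-2D_X,d_j+2D_X]$. Thus $\beta_X=0$ unless this interval meets $[R,R+h]$. As $r\ge M$, it follows that
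\[
\overline{\beta_X}\le\frac{4D_X+h}{r}\,I_j(D_X)\le\frac{5D_X}M\,I_j(D_X).
\]
By \eqref{eq:tail} and \eqref{eq:sumV}, these terms contribute at most $CM^{-1}\sum_j(\chi_j\delta_j^{-4}+r^{-2}d_j^{-4})$.

We add the three contributions and use $\sum_jd_j^{-4}\le CZ$. The result is
\[
\langle\overline\cR\rangle\le C\Big(\frac{Ma(r)}{r^2}+\frac{b(r)}M+\frac{MZ}{r^2}\Big),
\]
which proves \eqref{eq:annulus}.
\end{proof}

The point of \eqref{eq:annulus} is the small factor $1/M$ in front of $F(r)$. We now show that $T$ controls $F$ on the next shell, and iterate. We need the Lieb--Thirring inequality \cite{LieThi}: there is a universal constant $C$ such that
\begin{equation}\label{eq:LT}
\sum_{j=1}^n\|\nabla_j\Phi\|^2\ge\Big\langle\Phi,\sum_{j=1}^nW(x_j)\Phi\Big\rangle-C\|\Phi\|^2\int_{\R^3}W^{5/2}
\end{equation}
for all $n$, all $0\le W\in L^{5/2}(\R^3)$ and all antisymmetric $\Phi\in H^1(\R^{3n};(\C^2)^{\otimes n})$.

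\begin{lemma}[Size of the halo]\label{lem:halo}
There is $M\ge1$, depending only on the nuclear force, such that the following holds with $r_k=8^kM$. At most $CZ$ nucleons have $d_j\le r_0$, and for all $k\ge0$,
\begin{equation}\label{eq:halo}
a(r_k)+r_k^2\,b(r_k)\le F(r_k)\le C\big(Z+r_k^2\eps\big).
\end{equation}
\end{lemma}

\begin{proof}
\step{1}{Lower bounds on $T$}
Let $r\ge M$ and $R\in[2r,3r]$. By \eqref{eq:support}, each nucleon with $d_j>8r$ belongs to $S$ on the support of $\Psi_S$. Applying Lemma~\ref{lem:basic}~(ii) to $\Psi_S$ and using $\sum_SJ_S^2=1$, we find that
\begin{equation}\label{eq:T1}
T\ge b(8r).
\end{equation}

Next, fix the variables of the nucleons in $S^c$. On the support of $\Psi_S$ these include all protons, so $d$ is then a fixed function on $\R^3$. In the remaining variables $\Psi_S$ is an antisymmetric function of $|S|$ neutrons, which we extend by zero inside the hard cores. We apply \eqref{eq:LT} with
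\[
W(y)=M^2r^{-2}\,\1\big(d(y)\le64r\big).
\]
By Lemma~\ref{lem:d}~(ii) we have $\int W^{5/2}\le CM^5Zr^{-2}$. Integrating over the variables in $S^c$ and summing over $S$, we get
\begin{equation}\label{eq:T2}
T\ge\frac{M^2}{r^2}\,a(8r)-\frac{CM^5Z}{r^2}.
\end{equation}

\step{2}{Iteration}
By \eqref{eq:T1} and \eqref{eq:T2}, we have $F(8r)\le65r^2T+CM^5Z$ for every $R$. Averaging over $R$ and inserting \eqref{eq:annulus}, we obtain
\[
F(8r)\le\frac{C_1}M F(r)+C_1\big(M^5Z+r^2\eps\big)\qquad\text{for }r\ge M,
\]
where $C_1\ge1$ does not depend on $M$. We fix $M=2C_1$, and from now on absorb $M$ into the constants. Then
\begin{equation}\label{eq:iterate}
F(r_{k+1})\le\tfrac12F(r_k)+C\big(Z+r_k^2\eps\big).
\end{equation}
By Lemma~\ref{lem:d}~(ii), the number of nucleons with $d_j\le r_1$ is at most $r_1^4\sum_jd_j^{-4}\le CZ$. This gives the first assertion. Since $b\le a$, it also gives $F(r_0)\le CZ$. Now \eqref{eq:halo} follows from \eqref{eq:iterate} by induction.
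\end{proof}

\section{Large charges: Proof of Theorem \ref{thm:main}}\label{sec:main}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $(Z,N)$ be bound, with $Z\ge2$, and let $(\Psi_n)$ be a minimizing sequence satisfying \eqref{eq:tight}. Fix $L\ge2$ and an integer $K\ge1$. We use \eqref{eq:slab} with $w_j=d_j$. It involves the sum over $j$ of
\[
g_j=\frac1{d_j}+\frac{1+\min\{d_j,L\}}{\delta_j^4},
\]
which we split into three parts.

By Lemma~\ref{lem:halo}, at most $CZ$ nucleons have $d_j\le r_0$. For each of them $g_j\le C$, because $d_j\ge1/C$.

For $0\le k<K$, the nucleons with $r_k<d_j\le r_{k+1}$ contribute, in expectation, at most
\[
\frac{a(r_k)}{r_k}+9r_k\,b(r_k)\le C\Big(\frac Z{r_k}+r_k\eps_n\Big),
\]
by \eqref{eq:halo}. The sum over $k$ is bounded by $C(Z+r_K\eps_n)$.

For the nucleons with $d_j>r_K$ we use $g_j\le L+2$. By Lemma~\ref{lem:d}~(i), there are no such nucleons unless $\diam x>r_K-1$.

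Altogether, \eqref{eq:slab} gives
\begin{multline*}
\frac\alpha8Z(Z-1)\,\bP_n(\diam x\le L)\\
\le CZ+C(L+r_K)\eps_n+CA(L+2)\,\bP_n(\diam x>r_K-1).
\end{multline*}
Only the last term involves $A$, and $A$ is fixed. We let $n\to\infty$, then $K\to\infty$, and finally $L\to\infty$. By \eqref{eq:tight} we arrive at
\[
\alpha Z(Z-1)\le CZ,
\]
that is, $Z\le1+C/\alpha$. The remaining statements follow from Lemmas~\ref{lem:bound} and~\ref{lem:binding}.
\end{proof}

\section{Excess neutrons: Proof of Theorem \ref{thm:neutrons}}\label{sec:neutrons}

\begin{proof}[Proof of Theorem \ref{thm:neutrons} {\rm(i)}]
The inequality $E(Z,N)\ge E(Z,N')$ is contained in Lemma~\ref{lem:binding}. For the upper bound, we apply the results of Section~\ref{sec:halo} to a normalized $\Psi\in\cH_{Z,N'}$, with $r=r_k$. By \eqref{eq:annulus} and \eqref{eq:halo},
\begin{equation}\label{eq:G}
\overline G\le C\big(Zr_k^{-2}+\eps\big).
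\end{equation}
Let $\nu$ be the number of nucleons with $d_j\le r_{k+1}$. By Lemma~\ref{lem:halo}, there is a constant $C_2\ge1$ such that
\[
\langle\nu\rangle\le C_2Z(k+1)+Cr_k^2\eps .
\]
By \eqref{eq:support} we have $N'-|S|\le\nu$ wherever $J_S\ne0$. Since $E(Z,\cdot)$ is nonincreasing, it follows that
\[
G\ge\big(E(Z,N)-E(Z,N')\big)\,\bP(\nu\le N).
\]
If $N\ge2C_2Z(k+1)$, then Markov's inequality gives $\bP(\nu\le N)\ge\frac12-Cr_k^2\eps$. Letting $\eps\to0$ in \eqref{eq:G}, we conclude that
\begin{equation}\label{eq:exp}
E(Z,N)-E(Z,N')\le CZ\,64^{-k}.
\end{equation}
For $N\ge N_1:=\lceil2C_2Z\rceil$, the choice $k=\lfloor N/(2C_2Z)\rfloor-1$ gives the claimed exponential bound.

Next, \eqref{eq:exp} with $k=0$ and Lemma~\ref{lem:basic} show that, for every $N'\ge0$,
\[
E(Z,N')\ge E(Z,\max\{N',N_1\})\ge E(Z,N_1)-CZ\ge-CZ .
\]
This is the lower bound on the energy. As $E(Z,N)\le0$, it also implies the exponential bound in the remaining range $N<N_1$.
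\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:neutrons} {\rm(ii)} and {\rm(iii)}]
(ii) A bound nucleus has $Z\le Z_{\rm c}$ by Theorem~\ref{thm:main}. Assume that $N\ge1$ and that \eqref{eq:beta} holds. Since $E(Z+1,N-1)\le E(Z,N-1)$, we have
\[
Q\le E(Z,N-1)-E(Z,N).
\]
For $Z=0$ the right side vanishes by \eqref{eq:neutron} and Lemma~\ref{lem:binding}, which is impossible. For $Z\ge1$ it is at most $CZe^{-(N-1)/(CZ)}$ by part (i). Hence $N\le1+CZ\log(CZ/Q)$, and only finitely many pairs $(Z,N)$ are possible.

(iii) By Theorem~\ref{thm:main} and induction on $A$, we can write $E(Z,N)=\sum_iE(Z_i,N_i)$ with $\sum_iZ_i=Z$, $\sum_iN_i=N$ and $Z_i\le Z_{\rm c}$ for all $i$. The supremum of $-E(Z,N)/A$ may therefore be restricted to $Z\le Z_{\rm c}$. In that range $0\le-E(Z,N)/A\le CZ_{\rm c}/A$, which tends to $0$ as $A\to\infty$. So the supremum is attained.
\end{proof}

\appendix
\section*{Appendix. The distance to the protons}

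\begin{proof}[Proof of Lemma \ref{lem:d}]
In this proof $p$ runs over the protons. Put $u_p=1+|y-x_p|$ and $\lambda_p=(d/u_p)^4$, so that $\sum_p\lambda_p=1$ and $d\le u_p$. As a function of the variables $u_p$, the quantity $d=(\sum_pu_p^{-4})^{-1/4}$ is increasing and homogeneous of degree one, and
\begin{equation}\label{eq:dd}
0\le\frac{\partial d}{\partial u_p}=\Big(\frac d{u_p}\Big)^5\le\lambda_p .
\end{equation}

(i) The hard core implies that
\begin{equation}\label{eq:packing}
\sum_{j=1}^A(1+|y-x_j|)^{-4}\le C\qquad\text{for all }y\in\R^3,
\end{equation}
so $d\ge1/C$. Each $u_p$ is $1$-Lipschitz in $y$. For $y=x_j$, it is $\sqrt2$-Lipschitz in $x\in\R^{3A}$. By \eqref{eq:dd}, the same is true of $d$.

(ii) The first bound follows by summing \eqref{eq:packing} over $y=x_p$. If $d(y)\le r$, then $\sum_p\min\{r^{-4},u_p^{-4}\}\ge r^{-4}$. Therefore
\[
|\{d\le r\}|\le Zr^4\int_{\R^3}\min\{r^{-4},|y|^{-4}\}\dd y=\frac{16\pi}3Zr^3 .
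\]

(iii) Write $D=D_X$. Match the protons of $\tau$ in $X$ with those of $\tau'$ in $X$, and each other proton with itself. Then $u_p$ is unchanged for $p\notin X$. For $p\in X$ it changes by at most $D$, and hence by a factor between $(2D)^{-1}$ and $2D$. By \eqref{eq:dd}, monotonicity and homogeneity, $d$ obeys the same two bounds.

These bounds also hold along the straight line from $(u_p)$ to $(u_p')$. On this line $\partial d/\partial u_p$ is therefore at most $(2D)^8\lambda_p$, where $\lambda_p$ is computed with $\tau$. Consequently
\[
|d'-d|^2\le D\,|d'-d|\le2^8D^{10}\sum_{p\in X}\lambda_p .
\]
The left side of \eqref{eq:hop} is thus at most
\[
2^{m+8}\sum_p\lambda_p\sum_{X\ni p}D_X^{q+10}\|V_X\|,
\]
and this is bounded by \eqref{eq:sumV}.
\end{proof}

\end{document}
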